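\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\rk{\mathrm{rk}}
\def\acl{\mathrm{acl}}
\def\tp{\mathrm{tp}}
\def\id{\mathrm{id}}
\def\Ann{\mathrm{Ann}}
\def\lh{\mathrm{lh}}
\def\Fp{\mathbb{F}_p}
\def\QZ{\mathbb{Q}/\mathbb{Z}}
\def\e{\mathbf{e}}

\begin{document}
\title[Exact counting and finite-by-abelian-by-finite groups]{Dimension, exact counting, and finite-by-abelian-by-finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

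\begin{abstract}
We study $\omega$-categorical groups in relation to pseudofiniteness and supersimplicity. First, using a dimension obtained from finite approximations, we prove that in an $\omega$-categorical ultraproduct of a multidimensional exact class every definable bilinear map has finite image on a product of subgroups of finite index. We deduce that every definable group is finite-by-abelian-by-finite. This proves a conjecture of Macpherson and Tent for such ultraproducts; we do not prove it for arbitrary pseudofinite groups.

Second, we show that every finite-by-abelian-by-finite group has a simple theory, which is supersimple of finite rank if the group is $\omega$-categorical. This answers a question of Macpherson and Tent, and implies that an $\omega$-categorical group is supersimple if and only if it is finite-by-abelian-by-finite.
\end{abstract}
\maketitle
\tableofcontents

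\section{Introduction}
This paper deals with two problems raised by Macpherson and Tent in \cite{MT}. Both concern \emph{finite-by-abelian-by-finite} groups, that is, groups having a normal subgroup of finite index with finite commutator subgroup.

The first problem is to decide which finiteness conditions force an $\omega$-categorical group into this class. Several such conditions are known.
\begin{fact}\label{known}
Let $G$ be an $\omega$-categorical group.\\
(1) If $G$ is superstable, then it is abelian-by-finite \cite{BCM}.\\
(2) If $G$ is supersimple \cite{EW}, or has finite burden \cite{DW}, then it is finite-by-abelian-by-finite.\\
(3) The same holds if $G$ is interpretable in a smoothly approximable structure \cite[Proposition 6.2.4]{CH}.
\end{fact}
According to \cite[Conjecture 1.1]{MT}, pseudofiniteness should be enough as well. Macpherson and Tent reduced the conjecture to $p$-groups of class $2$, showed by counting that a number of known groups are not counterexamples, and deduced the following from \cite{Mac}.
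\begin{fact}\cite[Proposition 1.3]{MT}\label{nilp}
An $\omega$-categorical pseudofinite group has a nilpotent $\emptyset$-definable normal subgroup of finite index.
\end{fact}

We call an ultraproduct of finite structures \emph{exact} if the size of a definable set depends only on the type of its parameters. This holds for the ultraproducts of the multidimensional exact classes of \cite{AMSW}. Smoothly approximable structures give examples, but exactness asks for no automorphisms of the finite structures and for no rank.
\begin{theorem}\label{mainA}
Let $M$ be exact and $\omega$-categorical.\\
(1) If $\beta:U\times V\to W$ is a bilinear map of abelian groups definable in $M^{eq}$, then there are subgroups $U_0\leq U$ and $V_0\leq V$ of finite index, definable over the same parameters, such that $\beta(U_0,V_0)$ generates a finite group.\\
(2) Every group definable in $M^{eq}$ is finite-by-abelian-by-finite.
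\end{theorem}
This falls short of the full conjecture, which we leave open. Remark \ref{limits} says where exactness is needed.

The second problem asks for a converse of the theorem of Evans and Wagner: is every $\omega$-categorical finite-by-abelian-by-finite group supersimple \cite[end of Section 2]{MT}? This was known for abelian-by-finite groups \cite[Theorem 63]{BCM} and for particular families, such as the extraspecial groups and the groups $D(n)$ of \cite{Bau}. We solve this problem completely.
\begin{theorem}\label{mainB}
Every finite-by-abelian-by-finite group has a simple theory. If the group is $\omega$-categorical, then its theory is supersimple of finite SU-rank.
\end{theorem}
Together with Fact \ref{known}(2), this gives:
\begin{corollary}
An $\omega$-categorical group is supersimple if and only if it is finite-by-abelian-by-finite. In particular, every group definable in an exact $\omega$-categorical structure is supersimple as a pure group.
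\end{corollary}

Our starting point is Dobrowolski's work \cite{Do} on vector spaces with a bilinear form. He reads a dimension off the finite-dimensional approximations of the structure. Its values are not well ordered, but it is definable, satisfies Lascar's equality, and takes finitely many values on each definable family. These properties allow him to analyse groups by computing with generic elements, without using forking. We do the same with the coarse pseudofinite dimension of \cite{HW,Hr}. Since minimal subgroups need not exist, we use generic matrices to subtract the dimensions of small subgroups from one another, until two of them become equal. This yields a linear family of generically invertible maps, which $\omega$-categoricity forbids. Theorem \ref{mainB} has a parallel in another feature of \cite{Do}: the leading term of the dimension of a type is carried by linear conditions. For forms with finite values we show that nothing else can cause dividing.

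Section \ref{prel} contains preliminaries and shows that character groups may be added to an exact structure. Section \ref{sec_dim} develops the dimension. In Section \ref{sec_tri} we apply it to trilinear forms, and in Section \ref{sec_gps} we derive Theorem \ref{mainA}. Section \ref{sec_simple} proves Theorem \ref{mainB}; of the earlier material it uses only Subsection \ref{sub_cat}.

\section{Preliminaries}\label{prel}
Languages are countable. We work in $M^{eq}$, so tuples, definable sets and $\acl$ are understood in the imaginary sense. Tuples are finite. A structure is $\omega$-categorical if its theory is.

\subsection{$\omega$-categorical structures}\label{sub_cat}
The following consequences of the Ryll-Nardzewski theorem will be used without comment. Over a tuple $b$ there are finitely many types in each sort, and their number is bounded in terms of the sort of $b$. Any union of these types is $b$-definable. A $b$-definable subset of a $b$-definable group generates a subgroup in finitely many steps, so this subgroup is $b$-definable. A definable group has finite exponent. A $\emptyset$-definable group $X$ has a smallest $\emptyset$-definable subgroup of finite index, denoted $X^0$.

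For an $\acl(\emptyset)$-definable group $X$, let $\lh(X)$ be the supremum of the numbers $m$ for which there are $\acl(\emptyset)$-definable subgroups $K_0<\dots<K_m$ of $X$, each of infinite index in the next.
\begin{lemma}\label{length}
In an $\omega$-categorical theory, $\lh(X)$ is finite.
\end{lemma}
\begin{proof}
We may assume that $X$ is $\emptyset$-definable and the model is homogeneous. The union of the finitely many conjugates of $K_i$ is $\emptyset$-definable, so it suffices to see that these unions are distinct. Suppose $K'<K$ has infinite index and gives the same union as $K$. Then finitely many conjugates of $K'$ cover $K$. By Neumann's covering lemma, $K\cap\sigma(K')$ has finite index in $K$ for some automorphism $\sigma$. Hence $K\cap \sigma(K)$ has finite index in $K$ and infinite index in $\sigma(K)$. By iteration the same holds for every $\sigma^j$ with $j\geq 1$. This is absurd, as some $\sigma^j$ fixes $K$.
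\end{proof}

\subsection{Exact structures}
Let $M$ be an infinite ultraproduct of finite structures; it is $\aleph_1$-saturated. Every internal set $X$ has a nonstandard cardinality $|X|$.
\begin{definition}
$M$ is \emph{exact} if $|\phi(M,a)|=|\phi(M,a')|$ for every formula $\phi(x,y)$ and all $a,a'$ with $\tp(a)=\tp(a')$.
\end{definition}
Suppose $M$ is exact and $\omega$-categorical. Then exactness extends to imaginary sorts. Indeed, the size of a quotient $Y/E$ is the sum, over the finitely many types $q$ in $Y$, of $|q(M)|$ divided by the size of the $E$-class of a realisation of $q$. Naming finitely many imaginaries also preserves both properties.

For a definable abelian group $W$, let $\widehat W$ be the group of internal homomorphisms from $W$ to the group of $e$-th roots of unity, where $e$ is the exponent of $W$. The next lemma adapts the duality of translation association schemes \cite{Del}.

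\begin{lemma}\label{dual}
Let $M$ be exact and $\omega$-categorical, and let $W$ be a $\emptyset$-definable abelian group. There is an exact $\omega$-categorical expansion of $M$ by a sort $\widehat W$ in which the pairing of $\widehat W$ with $W$ is $\emptyset$-definable, and which has no new $\emptyset$-definable sets in the old sorts.
\end{lemma}
\begin{proof}
Treat $W$ as a sort, and let $\mathbb C^*$ be the ultrapower of $\mathbb C$. For a tuple $x$ of old variables, let $\mathcal A(x)$ be the finite-dimensional algebra of $\mathbb C^*$-valued functions which are constant on types. Exactness says that summing over $y$ maps $\mathcal A(x,y)$ into $\mathcal A(x)$. For $f\in\mathcal A(x,w)$, where $w$ ranges over $W^t$, put
$$\hat f(x,\chi)=\sum_w f(x,w)\chi(w)\qquad(\chi\in\widehat W^t).$$
Let $\mathcal B(x,\chi)$ be the space of all $\hat f$. Since $\mathcal A(x,w)$ is closed under convolution in $w$, the space $\mathcal B(x,\chi)$ is closed under products. Taking $f$ supported on $w=0$ shows that it contains $\mathcal A(x)$. Being a finite-dimensional unital algebra of internal functions, it consists of all functions constant on the cells of a finite internal partition.

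These algebras are closed under permuting variables and adding dummy ones. They are closed under summation over an old variable. They are also closed under summation over $\chi_1$, which amounts to putting $w_1=0$ in $f$ and multiplying by $|W|$. They contain the function $\chi_1(y)$ for a variable $y$ of sort $W$. Hence they contain $|W|^{-1}\sum_y\chi_1(y)\chi_2(-y)$, the indicator of $\chi_1=\chi_2$.

Add a predicate for each cell. By induction on formulas, every $\emptyset$-definable set is a union of cells: for an existential quantifier, sum the indicator function and take the support. Thus the cells are the types. This gives $\omega$-categoricity, and closure under summation gives exactness. Finally, $\mathcal B=\mathcal A$ when $t=0$.
\end{proof}

\section{Dimension}\label{sec_dim}
In this section $M$ is exact and $\omega$-categorical, $p$ is a prime, and $n$ is an infinite nonstandard integer. For a nonempty internal set $X$ put
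$$\dim(X)=\mathrm{st}\bigl(n^{-1}\log_p|X|\bigr),$$
and let $\dim(a/b)$ be the dimension of the set of realisations of $\tp(a/b)$. We consider only sets of finite dimension, and tuples of finite dimension over $\emptyset$.

\begin{lemma}\label{basic}
(1) $\dim(ab/c)=\dim(a/bc)+\dim(b/c)$ and $\dim(a/bc)\leq\dim(a/c)$.\\
(2) If $X$ is $b$-definable, then $\dim(X)=\max_{a\in X}\dim(a/b)$.\\
(3) In a $\emptyset$-definable family of sets $X_b$, the value $\dim(X_b)$ depends only on $\tp(b)$. In particular, it takes finitely many values.
\end{lemma}
\begin{proof}
Part (3) is immediate from exactness. So is (1), since the projection from $\tp(ab/c)$ to $\tp(b/c)$ has fibres of equal size. For (2), note that $X$ is a finite union of types over $b$.
\end{proof}
An element attaining the maximum in (2) is \emph{generic} in $X$ over $b$. By (2), a type extends to any larger tuple of parameters without losing dimension. Put
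$$I(a;b)=\dim(a)-\dim(a/b)=\dim(b)-\dim(b/a).$$
This quantity can only decrease when $a$ or $b$ is replaced by a tuple definable from it.

A \emph{space} is a definable $\Fp$-vector space. For internal subspaces of a space, write $H\approx H'$ if $\dim(H\cap H')=\dim(H+H')$. This equivalence relation is respected by sums, intersections, products, and linear images and preimages. Since definable sets generate in finitely many steps, we have:
\begin{remark}\label{span}
If $X$ is a definable set containing a definable subspace $H$, and the image of $X$ modulo $H$ has dimension $0$, then the span of $X$ is $\approx H$.
\end{remark}

An internal linear map is \emph{negligible} if its image has dimension $0$. We write $\alpha\approx\alpha'$ if $\alpha-\alpha'$ is negligible; equivalently, if their graphs are equivalent. We call $\alpha$ \emph{nearly $b$-definable} if its graph is equivalent to a $b$-definable subspace. This property passes to sums, composites, and inverses modulo negligible maps.

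\begin{lemma}\label{order}
Let $V$ be a $b$-definable space and $S$ a sort. There is $m\geq1$ such that $\alpha^m\approx\id$ for every endomorphism $\alpha$ of $V$ which is invertible modulo negligible maps and nearly $bc$-definable for some $c\in S$.
\end{lemma}
\begin{proof}
Let $l$ bound the number of $bc$-definable subspaces of $V^2$ for $c\in S$. Two of the maps $\id,\alpha,\dots,\alpha^l$ are equivalent, so $m=l!$ works.
\end{proof}

The use of a division ring in the next proof goes back to \cite{BCM,EW}. Call a subspace \emph{tame} if it is definable over a tuple of dimension $0$.
\begin{proposition}\label{few}
A $\emptyset$-definable space $Y$ has only finitely many tame subspaces up to $\approx$.
\end{proposition}
\begin{proof}
If $H$ is defined over $a$ with $\dim(a)=0$, and $h$ is generic in $H$ over $a$, then $\dim(H)=\dim(h)$. So the dimensions of tame subspaces lie in a finite set, and their classes form a modular lattice of finite length.

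Suppose this lattice is infinite. Then some element has infinitely many covers, and it follows that some interval $[H_0,H_1]$ of length two is infinite. (Let $b$ be a maximal proper join of covers, and $c$ a cover not below $b$. Any other cover $x$ lies below $c\vee y$ for the cover $y=(c\vee x)\wedge b$. Now use induction on the length.) Choose distinct intermediate elements $L_1,L_2$, and put $V=L_1/H_0$. Every other intermediate element is the graph of an isomorphism from $V$ to $L_2/H_0$, modulo negligible maps. Hence the ring $R$ of endomorphisms of $V$ which are nearly definable over tuples of dimension $0$, taken modulo negligible maps, is infinite. It is a division ring, because every tame subspace of $V$ is equivalent to $0$ or to $V$.

Let $V$ be defined over $b$, where $\dim(b)=0$. Let $0\neq\alpha\in R$ have graph equivalent to a subspace $\Gamma_a$ defined over $ab$, where $\dim(a)=0$. Take $\gamma$ generic in $\Gamma_a$ over $ab$. If $a'$ realises $\tp(a/b\gamma)$, then $\gamma\in\Gamma_a\cap\Gamma_{a'}$ and $\dim(\gamma/aa'b)=\dim(\Gamma_a)$, so $\Gamma_{a'}\approx\Gamma_a$. As $\dim(a')=0$, the union of all these $\Gamma_{a'}$ has image of dimension $0$ modulo $\Gamma_a$. This union is $b\gamma$-definable, so $\alpha$ is nearly $b\gamma$-definable by Remark \ref{span}.

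Since $\gamma\in V^2$, Lemma \ref{order} gives one $m$ with $\alpha^m=1$ for all nonzero $\alpha\in R$. By Jacobson's theorem $R$ is a field. So it is finite, a contradiction.
\end{proof}

For an internal bilinear form $z$ on $N\times N'$, let $\rk(z)$ be the codimension of its left kernel, which equals that of its right kernel. The following is an argument of Chevalley--Warning type.
\begin{proposition}\label{square}
Let $Z$ be a $b$-definable space which acts $b$-definably and linearly as a family of bilinear forms on $N\times N'$. Suppose $\dim(N)=\dim(N')>0$. Then $\rk(z)<\dim(N)$ for some $z$ generic in $Z$ over $b$.
\end{proposition}
\begin{proof}
Suppose not. View each $z$ as a map $N\to\widehat{N'}$. Fix a generic $z_0$ and an internal linear map $L$ inverse to $z_0$ modulo negligible maps. The endomorphism $Lz$ of $N$ is nearly $bz_0z$-definable, as its graph is equivalent to $\{(x,x'):z(x)=z_0(x')\}$. By Lemma \ref{order} there is $m$ such that
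$$P(z):=\id-(Lz)^m$$
is negligible for every generic $z$.

Now $P$ is a polynomial map of degree at most $m$ in $z$, so for all $z_1,\dots,z_{m+1}$ we have
$$\sum_{J\subseteq\{1,\dots,m+1\}}(-1)^{|J|}P\Bigl(\sum_{j\in J}z_j\Bigr)=0.$$
Take $(z_1,\dots,z_{m+1})$ generic in $Z^{m+1}$ over $b$. Every nonempty sum is then generic, so all terms with $J\neq\emptyset$ are negligible. Hence $P(0)=\id$ is negligible, contradicting $\dim(N)>0$.
\end{proof}

\section{Trilinear forms}\label{sec_tri}
Let $M$ be exact and $\omega$-categorical. Consider $\acl(\emptyset)$-definable abelian groups $X_1,X_2,X_3$ whose character groups, with their pairings, are $\acl(\emptyset)$-definable as well. This assumption passes to $\acl(\emptyset)$-definable subgroups and quotients. Let $T:X_1\times X_2\times X_3\to\QZ$ be an $\acl(\emptyset)$-definable trilinear form. We call $T$ \emph{trivial} if it vanishes on a product of $\acl(\emptyset)$-definable subgroups of finite index.

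\begin{theorem}\label{tri}
Every such form is trivial.
\end{theorem}

The proof takes the rest of the section. Choose a counterexample with $\sum_i\lh(X_i)$ minimal, and name finitely many algebraic parameters so that everything is $\emptyset$-definable. Replace each $X_i$ by $X_i^0$, and factor out the radicals of $T$. We still have a minimal counterexample. The radicals are now zero, and each $X_i=X_i^0$ is infinite.

\begin{lemma}\label{min}
Every $\acl(\emptyset)$-definable subgroup of $X_i$ is finite or of finite index. Every proper $\emptyset$-definable subgroup is finite.
\end{lemma}
\begin{proof}
Suppose $Y\leq X_1$ is $\acl(\emptyset)$-definable, infinite, and of infinite index. By minimality, $T$ vanishes on $Y_0\times X_2'\times X_3'$ for some $\acl(\emptyset)$-definable subgroups of finite index in $Y,X_2,X_3$. The induced form on $X_1/Y_0\times X_2'\times X_3'$ is trivial, again by minimality. So $T$ is trivial, a contradiction. The second assertion follows since $X_i=X_i^0$.
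\end{proof}

For some prime $p$ the $p$-torsion of $X_i$ is infinite, so it is all of $X_i$. As $T\neq0$, the prime does not depend on $i$. Put $n=\max_i\log_p|X_i|$ and use the corresponding dimension.

Below, $\{i,j,k\}=\{1,2,3\}$. For $x\in X_i$ and $y\in X_j$, let $xy\in\widehat{X_k}$ be obtained by substituting $x$ and $y$ in $T$. Put $\Ann_j(x)=\{y\in X_j:xy=0\}$, and let $\rk(x)$ be the codimension of $\Ann_j(x)$. Let $\rho_i$ be the maximum of $\rk(x)$ for $x\in X_i$. Note that $\rho_i\leq\dim(X_j)$.

\begin{lemma}\label{ranks}
(1) If $\rho_i>0$, then $\rk(x)>0$ for all nonzero $x\in X_i$.\\
(2) If $\dim(X_k)>0$, then $\rho_i+\rho_j>0$.
\end{lemma}
\begin{proof}
(1) If $x$ is not algebraic, the realisations of $\tp(x)$ generate $X_i$ in finitely many steps. They all have the same rank, and rank is subadditive, so $\rk(x)>0$.

If $x\neq0$ is algebraic, then $\Ann_j(x)$ is finite or of finite index. In the latter case the intersection of its conjugates would be $X_j$, and $x$ would lie in the radical. So $\rk(x)=\dim(X_j)\geq\rho_i$.

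(2) We have $x'y'=xy$ whenever $x'\in x+\Ann_i(y)$ and $y'\in y+\Ann_j(x')$. So the set of products has dimension at most $\rho_i+\rho_j$. The radical in $X_k$ is zero, so the products generate $\widehat{X_k}$. They do so in finitely many steps, because $\widehat{X_k}$ is definable.
\end{proof}

\begin{lemma}
$\dim(X_i)>0$ for every $i$.
\end{lemma}
\begin{proof}
Suppose, say, that $\dim(X_3)=1$ and $\dim(X_1)=0$. Then $\rho_2=0$, so by Lemma \ref{ranks} all nonzero $x\in X_1$ have positive rank. Hence the graphs of the maps $y\mapsto xy$, for $x\in X_1$, are pairwise inequivalent subspaces of $X_2\times\widehat{X_3}$. They are tame and $X_1$ is infinite, contradicting Proposition \ref{few}.
\end{proof}

Next we show that zero divisors are never independent. The proof is a stabiliser argument in the spirit of \cite{Hr}.
\begin{lemma}\label{kappa}
There is $\kappa>0$ such that $I(x;y)\geq\kappa$ whenever $x\in X_i$ and $y\in X_j$ are non-algebraic and $xy=0$.
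\end{lemma}
\begin{proof}
There are finitely many types of pairs, so it suffices to refute $I(x;y)=0$. By Lemma \ref{ranks} and symmetry, we may assume $\rk(x)>0$. Put
$$S_x=\{s\in\Ann_j(x):I(x;s)=0\},\qquad D=\dim(S_x).$$
The set $S_x$ is $x$-definable, and $\dim(s)=\dim(s/x)\leq D$ for all $s\in S_x$. Since $y\in S_x$ and $\tp(y)$ generates $X_j$, we get $0<\dim(y)\leq D<\dim(X_j)$. We will use repeatedly that
\begin{equation}\tag{$*$}
s,s'\in S_x\text{ and }\dim(s/xs')=\dim(s/x)\quad\Longrightarrow\quad s\pm s'\in S_x.
\end{equation}
Indeed, in this situation $\dim(ss'/x)=\dim(s)+\dim(s')\geq\dim(ss')$, so $I(x;ss')=0$.

\begin{claim}
The span $H_x$ of $S_x$ has dimension $D$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $z=s_1+\dots+s_m$ be generic in $H_x$ over $x$, where $s_l\in S_x$. Take $s$ generic in $S_x$ over $xs_1\dots s_m$. Each sum $s+s_1+\dots+s_l$ has dimension $D$ over $xs_1\dots s_m$, so it lies in $S_x$ by $(*)$ and induction on $l$. Thus $D\geq\dim(s+z/xs)=\dim(z/xs)=\dim(z/x)=\dim(H_x)$.
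\end{proof}

By Lemma \ref{basic}(3), the relation $H_{x}\approx H_{x'}$ is a $\emptyset$-definable equivalence relation on the realisations of $\tp(x)$. Denote it by $\sim$, and let $e$ be the class of $x$.

\begin{claim}
$\dim(e)=0$.
\end{claim}
\begin{proof}[Proof of the claim]
Take $s$ generic in $S_x$ over $x$, and $x'$ realising $\tp(x/s)$ with $\dim(x'/xs)=\dim(x/s)=\dim(x)$. Then $\dim(xx's)=2\dim(x)+D$. So $I(x;x')=0$ and $\dim(s/xx')=D$. As $s\in H_x\cap H_{x'}$, we get $x\sim x'$. Therefore $\dim(e)=I(e;e)\leq I(x;x')=0$.
\end{proof}

\begin{claim}
The image of $G_e:=\bigcup_{x'\sim x}S_{x'}$ modulo $H_x$ has dimension $0$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $x'\sim x$ and $s'\in S_{x'}$. Take $s_1$ generic in $S_{x'}$ over $xx'$. The coset $s_1+H_x$ has dimension $0$ over $xx'$. So there is $s_2\in S_{x'}$ in this coset with $\dim(s_2/xx's_1)=D$. By $(*)$, the element $t=s_2-s_1$ lies in $S_{x'}\cap H_x$, and $\dim(t/xx')=D$.

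Replacing $t$ by another realisation of $\tp(t/xx')$, assume $\dim(t/xx's')=D$. Then $s'+t\in S_{x'}$ by $(*)$. For the coset $c=s'+H_x$ we obtain
$$D\geq\dim(s'+t/x)=\dim(c/x)+\dim(s'+t/xc)\geq\dim(c/x)+D.$$
So $\dim(c/x)=0$, as required.
\end{proof}

By Remark \ref{span}, the span $H_e$ of $G_e$ is an $e$-definable subspace equivalent to $H_x$. Distinct realisations of $\tp(e)$ thus give inequivalent tame subspaces, so $e$ is algebraic by Proposition \ref{few}. As $0<\dim(H_e)<\dim(X_j)$, this contradicts Lemma \ref{min}.
\end{proof}

A matrix $z\in Z:=X_k^{s\times t}$ defines the bilinear form
$$z(x,y)=\sum_{l,m}T(x_l,y_m,z_{lm})$$
on $X_i^s\times X_j^t$, the arguments of $T$ being put in their proper order. We estimate its rank by the usual computation of the bias, cf.\ \cite{GW}.

\begin{lemma}\label{generic}
Let $N\leq X_i^s$ and $N'\leq X_j^t$ be defined over $a$ and $b$ respectively, where $I(a;b)=0$. If $z$ is generic in $Z$ over $ab$, then its rank on $N\times N'$ is at least
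$$r:=\min(\dim(N),\dim(N'),\kappa).$$
\end{lemma}
\begin{proof}
Let $E$ be the set of $(x,y)\in N\times N'$ with $x_ly_m=0$ for all $l,m$. Let $(x,y)\in E$. If $x$ or $y$ is algebraic, then $\dim(xy/ab)\leq\max(\dim(N),\dim(N'))$. Otherwise $I(xa;yb)\geq\kappa$ by Lemma \ref{kappa}, and then
$$\dim(xy/ab)=\dim(x/a)+\dim(y/b)-I(xa;yb)\leq\dim(N)+\dim(N')-\kappa.$$
Hence $\dim(E)\leq\dim(N)+\dim(N')-r$.

Summing $\exp(2\pi i\,z(x,y))$ over $N\times N'\times Z$ in two ways gives
$$|N'|\sum_{z\in Z}|\ker z|=|Z|\,|E|,$$
where $\ker z$ is the left kernel in $N$. So the set of matrices of a given rank $r'$ has dimension at most $\dim(Z)-(r-r')$. If $r'<r$, it contains no generic element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Let $\Delta_i$ be the set of positive dimensions of definable subspaces of powers of $X_i$. It is nonempty and closed under addition. Given two subspaces, we may replace one of them by a conjugate so that their parameters satisfy $I(a;b)=0$. Taking the kernel of a generic matrix, Lemma \ref{generic} then gives, for $i\neq j$:
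\begin{equation}\tag{$**$}
\alpha\in\Delta_i,\ \ \alpha'\in\Delta_j,\ \ \alpha'<\alpha,\ \ \alpha'\leq\kappa\quad\Longrightarrow\quad\alpha-\alpha'\in\Delta_i.
\end{equation}
We will find $N\leq X_1^s$ and $N'\leq X_2^t$ of equal positive dimension, on which every generic matrix has rank $\dim(N)$. This contradicts Proposition \ref{square}.

\smallskip\noindent{\bf Case 1}: $\inf\Delta_j=0$ for some $j$.\\
Repeated use of $(**)$ shows that $\inf\Delta_i=0$ for all $i$. So each $\Delta_i$ is dense in the positive reals. Choose $\alpha_i\in\Delta_i$ with
$$\max(\alpha_1,\alpha_2)<\alpha_3<\alpha_1+\alpha_2<\kappa.$$
By $(**)$, both $\alpha_3-\alpha_1$ and $\alpha_3-\alpha_2$ belong to $\Delta_3$. By $(**)$ again,
$$\gamma:=\alpha_1-(\alpha_3-\alpha_2)=\alpha_2-(\alpha_3-\alpha_1)\in\Delta_1\cap\Delta_2.$$
Take $N$ and $N'$ of dimension $\gamma$ with independent parameters. As $\gamma<\kappa$, every generic matrix has rank $\gamma$ on them by Lemma \ref{generic}.

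\smallskip\noindent{\bf Case 2}: $\delta_i:=\inf\Delta_i>0$ for all $i$.\\
Put $\eta=\min(\delta_1,\delta_2,\kappa)$. Take $N$ and $N'$ with independent parameters such that $0<\dim(N)<\delta_1+\eta$ and $0<\dim(N')<\delta_2+\eta$. A generic matrix has rank at least $\eta$ on $N\times N'$. So its two kernels have dimensions less than $\delta_1$ and $\delta_2$ respectively, hence equal to $0$. Thus its rank is $\dim(N)=\dim(N')$.
\end{proof}

\section{Definable groups}\label{sec_gps}
\begin{proof}[Proof of Theorem \ref{mainA}]
(1) Name the parameters, and add $\widehat U$, $\widehat V$ and $\widehat W$ by Lemma \ref{dual}. Apply Theorem \ref{tri} to the form $(u,v,\chi)\mapsto\chi(\beta(u,v))$ on $U\times V\times\widehat W$, identifying roots of unity with elements of $\QZ$. It vanishes on a product $U_0\times V_0\times\Lambda$ of $\acl(\emptyset)$-definable subgroups of finite index. Intersecting conjugates, we may take them $\emptyset$-definable. Then $U_0$ and $V_0$ are $\emptyset$-definable in the original structure, and $\beta(U_0,V_0)$ lies in the annihilator of $\Lambda$, which is finite.

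(2) Let $G$ be $\emptyset$-definable and infinite. As a pure group it is $\omega$-categorical and pseudofinite. The subgroup $G^0$ is normal, and it is nilpotent by Fact \ref{nilp}. So we may assume that $G=G^0$ is nilpotent, and we show that $G'$ is finite.

Let $L_1,L_2,\dots$ be the factors of the lower central series of $G$. They are $\emptyset$-definable, and their sum is a Lie ring. As $L_1=L_1^0$, part (1) applied to the bracket $L_1\times L_1\to L_2$ shows that $L_2$ is finite. Choose a finite subgroup $E_1\leq L_1$ with $[E_1,E_1]=L_2$, and put $E_{l+1}=[E_l,E_1]$. For $x\in L_1$, the derivation $\mathrm{ad}(x)$ maps $E_1$ into $L_2=E_2$, so it maps each $E_l$ into $E_{l+1}$. By induction, $L_l=E_l$ for all $l\geq2$. These groups are finite, hence so is $G'$.
\end{proof}

Applying part (1) to the multiplication of a ring, we also get:
\begin{corollary}
A ring definable in an exact $\omega$-categorical structure, associative or not, has a definable additive subgroup of finite index whose products generate a finite group.
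\end{corollary}

\begin{remark}\label{limits}
Exactness was used for two purposes. It makes the dimension definable and additive (Lemma \ref{basic}), and it lets us treat characters as elements of the structure (Lemma \ref{dual}). In an arbitrary $\omega$-categorical ultraproduct, conjugate definable sets can have unrelated sizes, so already the first property may fail.
\end{remark}

\section{Simplicity of finite-by-abelian-by-finite groups}\label{sec_simple}
We prove Theorem \ref{mainB} by a quadratic version of the Baur--Monk quantifier elimination for modules \cite[Chapter 2]{Pr}, in which Gauss sums take the place of indices.

Let $G$ be finite-by-abelian-by-finite. The elements with finite conjugacy class form a subgroup of finite index, and their classes have bounded size. So this subgroup is $\emptyset$-definable, and its commutator subgroup is finite by a theorem of Neumann \cite{Neu}. Passing to the centraliser of that commutator subgroup, we get a $\emptyset$-definable normal subgroup $N$ of finite index such that $F:=N'$ is finite and central in $N$.

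Fix coset representatives $g_1,\dots,g_r$ for $N$. Let $\mathcal N$ be the group $N$ expanded by the automorphisms induced by the $g_i$, and by constants for the elements $g_ig_jg_k^{-1}$ which lie in $N$. Then $G$ is interpretable in $\mathcal N$, and $\mathcal N$ is definable in $G$ with parameters. So it suffices to prove the theorem for $\mathcal N$. From now on we work in a monster model of its theory.

\begin{definition}
An \emph{affine set} is an $\acl(\emptyset)$-definable coset $C\subseteq N^m$ of a subgroup $H\supseteq F^m$. A \emph{quadratic function} on $C$ is an $\acl(\emptyset)$-definable function $q:C\to\QZ$ with finite image such that
$$q(xhk)-q(xh)-q(xk)+q(x)=B(h,k)\qquad(x\in C,\ h,k\in H),$$
where $B$ is biadditive and vanishes when either argument is in $F^m$. A \emph{basic condition} is one of the form $x\in C$, $x\notin C$, or ($x\in C$ and $q(x)=c$). The \emph{basic type} of a tuple is the set of basic conditions it satisfies.
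\end{definition}
Affine sets are closed under nonempty intersections, coordinate projections and adding dummy variables.

The basic type determines the atomic type. Indeed, for a term $t$, the set $C=\{x:t(x)\in F\}$ is affine or empty. Collecting factors gives $t(xh)=t(x)t_0(h)c(x,h)$. Here $t_0$ is a term, and $c(x,h)$ is a product of commutators, each with one entry depending only on $h$ and the other constant or depending only on $x$. The map $(h,k)\mapsto c(xh,k)c(x,k)^{-1}$ is bimultiplicative, independent of $x$, and trivial when $h$ or $k$ is in $F^m$. Hence $\chi\circ t$ is quadratic on $C$ for each homomorphism $\chi:F\to\QZ$.

Split the variables as $(y,x)$, and let $\pi$ be the projection on $y$. If $C$ is a coset of $H$, call $K=H\cap\ker\pi$ its \emph{vertical group}. The nonempty fibres $C_y$ are cosets of $K$. As $K$ is nilpotent, it has a two-sided invariant finitely additive probability measure $\mu$ on all subsets. We fix one and transport it to the fibres by left translation. Cosets of subgroups of infinite index are null.

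\begin{lemma}\label{gauss}
Let $Q$ be a finite tuple of quadratic functions on $C$, let $c$ be a tuple of values, and put $Y_y=\{x\in C_y:Q(y,x)=c\}$ for $y\in\pi(C)$.\\
(1) There is $\epsilon>0$, depending only on $Q$, such that $\mu(Y_y)\geq\epsilon$ whenever $Y_y\neq\emptyset$.\\
(2) $\mu(Y_y)$ depends only on the basic type of $y$.
\end{lemma}
\begin{proof}
(1) Let $E$ be the finite group generated by the values of $Q$. Fix $w=(y,x)$ with $x\in Y_y$, and put $\psi(k)=Q(wk)-Q(w)$ for $k\in K$. Then $\psi(kk')=\psi(k)+\psi(k')+B(k,k')$ with $B$ biadditive.

By Ramsey's theorem there is $m$, depending only on $|E|$, such that any $k_1,\dots,k_m\in K$ have a subsequence of length $l=2|E|$ on which $\psi(k_i)$ and $B(k_i,k_j)$ for $i<j$ are constant, say equal to $\alpha$ and $\beta$. On the product of this subsequence, $\psi$ takes the value $l\alpha+\binom l2\beta=0$. So the indicators of $\psi=0$, evaluated on the nonempty increasing subproducts of $k_1,\dots,k_m$, sum to at least $1$. Integrate over $k_m,\dots,k_1$ in this order. By left invariance each summand gives $\mu(Y_y)$, so $\mu(Y_y)\geq2^{-m}$.

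(2) Write $\e(t)=\exp(2\pi it)$. By Fourier expansion on $E$, it suffices to show that for one quadratic function $q$, the mean $J(y)$ of $\e(q)$ on $C_y$ depends only on the basic type of $y$. For $w\in C$ and $k\in K$ put $\psi_w(k)=q(wk)-q(w)$, and let $K_0=\{k\in K:B(K,k)=0\}$.

Suppose $K_0$ has infinite index in $K$, and take $k_1,\dots,k_m$ in distinct cosets. Fix $w$ above $y$. The functions $h\mapsto\e(q(whk_l))$ on $K$ all have mean $J(y)$. They are pairwise orthogonal, since the quotient of two of them is a constant times a nontrivial character of $K$. So $|J(y)|^2\leq1/m$ by the Cauchy--Schwarz inequality. As $m$ is arbitrary, $J=0$.

Now suppose $K_0$ has finite index. For any $w$ above $y$ we have $J(y)=\e(q(w))\gamma(\psi_w)$, where $\gamma(\psi)$ denotes the mean of $\e(\psi)$. Consider a function $\psi=\psi_w$ with $\gamma(\psi)\neq0$. Since $\psi(hk)=\psi(h)+\psi(k)$ for $k\in K_0$, right invariance shows that $\psi$ vanishes on $K_0$ and is constant on its cosets. So there are only finitely many such $\psi$, and each is $\acl(\emptyset)$-definable.

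Since $\psi_{wh}-\psi_w=B(h,\cdot)$, the set $C_\psi=\{w\in C:\psi_w=\psi\}$ is an affine set, being a coset of $H_1=\{h\in H:B(h,K)=0\}$. Left invariance shows in the same way that $\psi$ vanishes on $K\cap H_1$. So $q$ is constant on the fibres of $C_\psi$, and it induces a quadratic function $q_\psi$ on $\pi(C_\psi)$. Thus $J(y)=\gamma(\psi)\e(q_\psi(y))$ if $y\in\pi(C_\psi)$ for one of these $\psi$, and $J(y)=0$ otherwise.
\end{proof}

\begin{lemma}\label{normal}
Any finite set $\Sigma$ of basic conditions true of $(b,a)$ follows from a condition, also true of $(b,a)$, of the form
$$(y,x)\in C\setminus(C_1\cup\dots\cup C_l),\qquad Q(y,x)=c,\qquad y\notin D_1\cup\dots\cup D_{l'}.$$
Here $C$, $C_i\subseteq C$ and $D_i$ are affine, $Q$ is a tuple of quadratic functions on $C$, and the fibres of each $C_i$ are null in those of $C$. The vertical group of $C$ is that of the intersection of the affine sets occurring positively in $\Sigma$.
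\end{lemma}
\begin{proof}
Start with that intersection $C$, and with the functions occurring in $\Sigma$. Let $K$ be the vertical group of $C$. Consider a condition $(y,x)\notin C'$ in $\Sigma$; we may assume $C'\subseteq C$. If the vertical group of $C'$ has infinite index in $K$, make $C'$ one of the $C_i$. Otherwise, if $b\notin\pi(C')$, make $\pi(C')$ one of the $D_i$.

In the remaining case, replace $C$ by $C\cap\pi^{-1}(\pi(C'))$. This does not change $K$, and now $C'$ has finite index in $C$. The corresponding finite quotient is abelian. So $C'$ is a level set of finitely many quadratic functions with $B=0$, which we add to $Q$.
\end{proof}

\begin{proposition}\label{qe}
Tuples with the same basic type have the same type.
\end{proposition}
\begin{proof}
We verify the back-and-forth property. Let $b$ and $b'$ have the same basic type, and let $a\in N$. By saturation, it is enough to satisfy over $b'$ a condition as in Lemma \ref{normal}. We have $b'\in\pi(C)$ and $b'\notin D_i$ for all $i$. By Lemma \ref{gauss}, $\mu(Y_{b'})=\mu(Y_b)>0$. So $Y_{b'}$ is not covered by the fibres of the $C_i$.
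\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
For a tuple $a$ and a set $A$ of elements of $N$, let $\mathcal K(a/A)$ be the family of vertical groups of the affine sets containing $(b,a)$ for some tuple $b$ from $A$. It is countable and closed under finite intersections.

\begin{claim}\label{divide}
Let $A_0\subseteq A$. Suppose that for each $K\in\mathcal K(a/A)$ there is $K_0\in\mathcal K(a/A_0)$ such that $K\cap K_0$ has finite index in $K_0$. Then $\tp(a/A)$ does not divide over $A_0$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $\phi(x,b)\in\tp(a/A)$. By Proposition \ref{qe} and compactness, $\phi$ follows from a finite set $\Sigma$ of basic conditions true of $(b,a)$. Apply the hypothesis to the vertical group of the positive part of $\Sigma$. We get an $\acl(A_0)$-definable coset $R\ni a$ of a group $K_0$. Enlarging $b$ and $\Sigma$, we may assume that in Lemma \ref{normal} we have $C_b\subseteq R$, and that the vertical group $K$ of $C$ has finite index in $K_0$.

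Fix a two-sided invariant measure on $K_0$ and transport it to $R$. Its normalised restriction to $K$ is two-sided invariant. Let $(b_i)_{i<\omega}$ be an $A_0$-indiscernible sequence with $b_0=b$; it is indiscernible over $\acl(A_0)$. By Lemma \ref{gauss}(1), each $\phi(x,b_i)$ defines a set of measure at least $\epsilon/[K_0:K]$ within $R$. So for every $m$, some $m$ of these sets have a common point. By indiscernibility, $\{\phi(x,b_i):i<\omega\}$ is consistent.
\end{proof}

There is always a countable $A_0\subseteq A$ with $\mathcal K(a/A_0)=\mathcal K(a/A)$. So dividing has local character, and the theory is simple.

Suppose now that $G$, and hence $\mathcal N$, is $\omega$-categorical, and let $a\in N^m$. By Lemma \ref{length}, $\mathcal K(a/A)$ has a member which is minimal up to finite index. It belongs to $\mathcal K(a/A_0)$ for a finite $A_0\subseteq A$, so the theory is supersimple by Claim \ref{divide}. The claim also shows that in a forking extension this minimal member drops by infinite index. Therefore the SU-rank of $\tp(a/A)$ is at most $\lh(N^m)$, which is finite.
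\end{proof}

By Theorem \ref{mainB} and Fact \ref{known}(2), the conjecture of Macpherson and Tent is equivalent to the supersimplicity of all $\omega$-categorical pseudofinite groups. In view of Remark \ref{limits}, the next case to consider is the one where the dimension is still definable, but Lemma \ref{dual} is not available.

\begin{question}
Does Theorem \ref{mainA} hold for $\omega$-categorical ultraproducts of multidimensional asymptotic classes in the sense of \cite{AMSW}?
\end{question}

\end{document}
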